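\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sB}{\mathsf B}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\av}[1]{\langle #1\rangle}
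\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: (#2)}}

\title[The div-curl system on Dini domains]{The div-curl system on Dini domains: a necessary and sufficient condition on the boundary for full Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Statement of the results}
On a bounded domain $\Omega\subset\R^n$, $n\ge2$, with outward unit normal $N$, consider the system
\begin{equation}\label{sys}
\curl v=f,\qquad \dv v=g\qquad\text{in }\Omega,
\end{equation}
together with one of the boundary conditions
\begin{align}
N\cdot v&=h\qquad\text{on }\bd,\label{bcn}\\
N\wedge v&=h\qquad\text{on }\bd.\label{bct}
\end{align}
Vector fields are identified with $1$-forms, so that $\curl v=\dd v$; for $n=3$, $\wedge$ is the cross product. Cheng and Shkoller \cite{CS} obtained solutions in $H^\ell(\Omega)$ when $n=3$, $\Omega$ is of Sobolev class $H^{k+1}$, and $k\ge2$, $1\le\ell\le k$ are integers. We find the exact condition on $\bd$ under which $v$ is one derivative smoother than $f$ and $g$. It applies in every dimension and to every Sobolev space whose elements have a trace. The only standing assumption is that $N$ be Dini continuous.

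Throughout the paper,
\[
1<p<\infty,\qquad s>1/p,\qquad \sigma=s-1/p,\qquad d=n-1,
\]
$W^{s,p}$ is the Sobolev--Slobodeckij space, and $B^\sigma=B^\sigma_{p,p}$ is its trace space. A \emph{Dini domain} is a bounded $C^1$ domain whose normal has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$. A domain is \emph{of class $\cM^\sigma_p$} if its boundary is locally a graph $x_n=\phi(x)$ with $\nabla\phi$ a pointwise multiplier of $B^\sigma(\R^d)$. \emph{No restriction is placed on the size of the multiplier norm.} Precise definitions, including that of a weak solution $v\in L^p(\Omega)$, are in Section \ref{sec2}.

\begin{theorem}\label{T1}
Let $\Omega$ be a Dini domain of class $\cM^\sigma_p$, and let $f,g\in W^{s-1,p}(\Omega)$, $h\in B^\sigma(\bd)$.
\begin{enumerate}
\item Problem \eqref{sys}, \eqref{bcn} has a weak solution if and only if $f$ is the curl of a field in $L^p(\Omega)$ and $\int_\Omega g=\int_\bd h$. There is at most one solution if $\Omega$ is simply connected.
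\item Problem \eqref{sys}, \eqref{bct} has a weak solution if and only if
\begin{equation}\label{compat}
\int_\Omega f\cdot\psi=\int_\bd h\cdot\psi\quad\text{for all $2$-forms $\psi\in C^\infty(\overline\Omega)$ with $\dd^*\psi=0$.}
\end{equation}
There is at most one solution if $\bd$ is connected.
\end{enumerate}
In both cases every weak solution belongs to $W^{s,p}(\Omega)$, and
\begin{equation}\label{est}
\|v\|_{W^{s,p}(\Omega)}\le C\big[\|f\|_{W^{s-1,p}(\Omega)}+\|g\|_{W^{s-1,p}(\Omega)}+\|h\|_{B^\sigma(\bd)}+\|v\|_{L^p(\Omega)}\big]
\end{equation}
with $C=C(\Omega,s,p)$. The solutions with zero data form a finite-dimensional space, and for the solution of least $L^p$ norm the last term in \eqref{est} may be omitted.
\end{theorem}

\begin{remark}
If $sp>n$, then $B^\sigma(\R^d)$ is an algebra of H\"older continuous functions, and the hypothesis on $\Omega$ says exactly that $\phi\in B^{\sigma+1}$ locally. An $H^{k+1}$-domain with $k>n/2$ has $\nabla\phi\in H^{k-1/2}$ locally. It therefore satisfies the hypothesis for $p=2$ and all real $s\in(1/2,k]$. Since the conditions on the data in Theorem \ref{T1} are necessary, they hold for all the data treated in \cite[Theorem 1.1]{CS}.
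\end{remark}

The condition $\cM^\sigma_p$ cannot be weakened, even for homogeneous boundary data.

\begin{theorem}\label{T2}
For a Dini domain $\Omega$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is of class $\cM^\sigma_p$.
\item[(b)] Every weak solution of \eqref{sys}, \eqref{bcn} with $f,g\in W^{s-1,p}(\Omega)$ and $h=0$ lies in $W^{s,p}(\Omega)$.
\item[(c)] Every weak solution of \eqref{sys}, \eqref{bct} with $f,g\in W^{s-1,p}(\Omega)$ and $h=0$ lies in $W^{s,p}(\Omega)$.
\item[(d)] Every $q\in W^{1,p}_0(\Omega)$ with $\Delta q\in W^{s-1,p}(\Omega)$ lies in $W^{s+1,p}(\Omega)$.
\end{enumerate}
If they hold, then the multiplier condition holds in every graph representation of $\bd$.
\end{theorem}

\begin{remark}\label{remDini}
The Dini condition cannot be replaced by $C^1$. An example of Maz'ya \cite[\S14.6.1]{MS} gives a $C^1$ domain of class $\cM^{1/2}_2$ on which (d) fails for $s=1$, $p=2$. Its boundary is the graph of a multiple of $|x_1|/\log|x_1|$.
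\end{remark}

\begin{example}\label{ex}
Let $\sigma<1$, $sp<n$, $\beta>2$ and $a_0>0$. Suppose that $\bd$ is smooth except at one point, near which it is the graph of
\[
\phi(x)=a_0|x|^\beta\sin(1/|x|).
\]
Then $\Omega$ is a Dini domain, and it is of class $\cM^\sigma_p$ if and only if $\beta\ge2+\sigma$. For $\beta=2+\sigma$ the multiplier norm of $\nabla\phi$ is at least $ca_0$ in every neighborhood of the origin, so it cannot be made small by localization (see Appendix \ref{app}). In $\R^3$, for instance, $H^1$ regularity holds for either boundary condition precisely when $\beta\ge5/2$, whatever the amplitude $a_0$.
\end{example}

Free boundary problems call for estimates in which the solution is one derivative smoother still, and only its tangential derivatives $\nabla^\bd_k=\partial_k-N_kN\cdot\nabla$ appear on the boundary. These hold on the same domains.

\begin{theorem}\label{T3}
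Let $\Omega$ be a Dini domain of class $\cM^\sigma_p$. For all $u\in W^{s+1,p}(\Omega)$,
\begin{multline}\label{est2}
\|u\|_{W^{s+1,p}(\Omega)}\le C\Big[\|u\|_{L^p(\Omega)}+\|\curl u\|_{W^{s,p}(\Omega)}+\|\dv u\|_{W^{s,p}(\Omega)}\\
+\sum_k\|N\cdot\nabla^\bd_ku\|_{B^\sigma(\bd)}\Big].
\end{multline}
The same inequality holds with $N\wedge\nabla^\bd_ku$ in place of $N\cdot\nabla^\bd_ku$.
\end{theorem}

For $p=2$ and $s>n/2$, these are the inequalities of \cite[Theorem 1.3]{CS}, and of its fractional version there, with no assumption that $\Omega$ be close to a smooth domain.

\subsection{Outline}
Section \ref{sec2} fixes notation and states some lemmas, which are proved in Appendix \ref{app}. Section \ref{sec3} contains the main argument. In a product $\nabla\phi\cdot v$ on the boundary, the only term that is not made small by localization is one in which the derivatives fall on $\nabla\phi$. It has the form $\|bv\|_{L^p}$ for a weight $b$, and so it involves only the \emph{size} of $v$. We prove that on any Dini domain, $|v|$ is bounded pointwise on the boundary by a function of class $B^\sigma$, although $v$ itself need not be of that class. The multiplier condition then bounds the term $\|bv\|_{L^p}$ directly, and there is no need to absorb it. Theorems \ref{T3} and \ref{T1} are deduced in Sections \ref{sec4} and \ref{sec5}. The same pointwise bound gives Theorem \ref{T2} in Section \ref{sec6}.

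\subsection{Earlier work}
On smooth domains the estimates follow from Agmon, Douglis and Nirenberg \cite{ADN}. Solvability for general topology is treated by Amrouche, Bernardi, Dauge and Girault \cite{ABDG}, and the $W^{k,p}$ theory on $C^{k,1}$ domains by Amrouche and Seloula \cite{AS}. Filonov \cite{Fi} and Costabel \cite{Co} constructed $C^1$ domains on which regularity fails.

For Sobolev-class domains with $p=2$, besides \cite{CS}, there are the fractional elliptic estimates of Shatah and Zeng \cite{SZ} and the balanced div-curl estimates of Ifrim, Pineau, Tataru and Taylor \cite{IPTT}. The latter cover the normal-trace form of \eqref{est2} for $p=2$, $s>n/2$, and follow the dependence on $\bd$ more closely than we do.

The closest work is that of Maz'ya and Shaposhnikova \cite[Chapters 14 and 15]{MS}, who introduced the multiplier classes of domains. They prove regularity for elliptic boundary problems when $sp>n$ and $\phi\in B^{\sigma+1}$, or when $sp\le n$ and the multiplier norm of $\nabla\phi$ is \emph{sufficiently small}. Breit and Schwarzacher \cite{BS} and Breit and Gaudin \cite{BG} have extended this theory to Neumann and Stokes problems in fractional scales, under the same smallness assumption. The curvature conditions of Cianchi and Maz'ya \cite{CiM} also require smallness. In the other direction, (d)$\Rightarrow$(a) is known for $s=1$, and for integers $s>n/p$ on sufficiently regular domains; see \cite{Ma} and \cite[\S14.6]{MS}. For $sp\le n$, these results leave a gap between a finite multiplier norm and a small one. Theorem \ref{T2} closes it for Dini domains. As far as we know, (a)$\Rightarrow$(d) is new in this range even for $s=1$, $p=2$.

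Several of our tools are borrowed. The product decomposition is Bony's \cite{Bo}, and the description of multipliers by a weighted inequality follows \cite[Chapter 4]{MS}. Treating a flattened elliptic system as an evolution equation in the vertical variable is familiar from \cite{AAM,ABZ}. The new ingredient is the pointwise bound in Theorem \ref{T4}.

\section{Notation and Preliminaries}\label{sec2}

\subsection{Function spaces}
We write $Q_r$ for the ball of radius $r$ about $0$ in $\R^d$, and $\|\cdot\|_p$ for the $L^p$ norm. For $j\ge0$, $S_j$ is the Fourier multiplier on $\R^d$ with symbol $\vartheta(2^{-j}\xi)$, where $\vartheta\in C_c^\infty(Q_2)$ is radial and equals $1$ near $\overline{Q_1}$. For $j<0$, $S_j=0$. Set
\[
\Delta_j=S_j-S_{j-1},\qquad T_j=I-S_{j-3},\qquad V_j=\Delta_jV\qquad(j\ge0).
\]
These operators also act in $x$ on functions $V(x,t)$, $t>0$, for which we always assume that $V(\cdot,t)\in L^p$. For such a function put
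\[
\av V(x)=\int_0^\infty|V(x,t)|\,dt.
\]
For a function of $x$ alone put $\av V=|V|$. In both cases
\[
\|V\|_p=\|\av V\|_{L^p(\R^d)},\qquad \|V\|_{B^r}^p=\sum_j2^{jrp}\|V_j\|_p^p\quad(r>0).
\]
A \emph{multiplier} of $B^r$ is a bounded function of $x$ that acts boundedly on $B^r(\R^d)$ by multiplication.

Let $K_j$ be the Poisson kernel of $\R^d$ at height $2^{-j}$. It has integral one, and $K_j*K_j\le2K_j$. Define
\[
\cP V=\sum_{j\ge0}K_j*\av{V_j},\qquad
\|z\|_Y=\inf\{\|w\|_{B^\sigma}:|z|\le w\text{ a.e.}\},\qquad
\|V\|_Z=\|\cP V\|_Y.
\]
For a bounded matrix-valued function $\gamma(x)$ define
\begin{gather*}
\omega_j=\sup_{i\ge j}\|T_i\gamma\|_\infty,\qquad[\gamma]=\sum_{j\ge0}\omega_j,\\
b_r=\Big(\sum_j2^{jrp}|T_j\gamma|^p\Big)^{1/p},\qquad
m_r(\gamma)=\sup_{\|z\|_{B^r}\le1}\|b_rz\|_p.
\end{gather*}
Thus $\|\gamma\|_\infty\le\omega_0$ and $(j+1)\omega_j\le[\gamma]$. If $\omega$ is the modulus of continuity of $\gamma$, then
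\begin{equation}\label{dini}
[\gamma]\le C\Big(\|\gamma\|_\infty+\int_0^1\omega(t)\,\frac{dt}t\Big).
\end{equation}

\subsection{Basic inequalities}

\begin{lemma}\label{Lmaj}
We have $\av{V_j}\le CK_j*\av{V_j}$ and $\av V\le\sum_j\av{V_j}\le C\cP V$. Moreover,
\[
\|V\|_p\le C\|V\|_Z,\qquad\|V\|_Z\le C\|V\|_{B^\sigma},\qquad\|b_\sigma z\|_p\le m_\sigma(\gamma)\|z\|_Y,
\]
and $\|\mu*z\|_Y\le\mu(\R^d)\|z\|_Y$ for every finite positive measure $\mu$.
\end{lemma}

\begin{lemma}\label{Lprod}
Let $\alpha_k=\|V_k\|_p$ and $\kappa=\omega_0\delta_0+\sum_j\omega_jK_j$, and set
\[
M_{jk}=\omega_{\max(j,k)}+\omega_0\one_{|j-k|\le2},\qquad M'_{jk}=\omega_j\one_{k\ge j-2}+\omega_0\one_{|j-k|\le2}.
\]
Then, for $r>0$,
\begin{align}
\cP(\gamma V)&\le C\kappa*\cP V,\qquad \|\gamma V\|_Z\le C[\gamma]\|V\|_Z,\label{p1}\\
\|\Delta_j(\gamma V)\|_p&\le C(M\alpha)_j,\label{p2}\\
\|\Delta_j(\gamma V)\|_p&\le C\big\||T_j\gamma|\av V\big\|_p+C(M'\alpha)_j,\label{p3}\\
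\|\gamma V\|_{B^r}&\le C\omega_0\|V\|_{B^r}+C\|b_r\av V\|_p.\label{p4}
\end{align}
The matrix $M$ has norm at most $C[\gamma]$ on $\ell^1$ and on $\ell^\infty$. The matrix $M'$ has norm at most $C[\gamma]$ on $\ell^1$ and on $\ell^p_r=\{\alpha:(2^{jr}\alpha_j)\in\ell^p\}$. The constants may depend on $r$, but not on $\gamma$.
\end{lemma}

\begin{lemma}\label{Lmult}
Let $\gamma$ be bounded.
\begin{enumerate}
\item Suppose that $\sigma<1$, or that $m_r(\gamma)<\infty$ for some positive $r>\sigma-1$. Then, for vector-valued $z(x)$,
\[
\Big(\sum_j2^{j\sigma p}\|(T_j\gamma)z\|_p^p\Big)^{1/p}\le C\|\gamma z\|_{B^\sigma}+C_\gamma\|z\|_{B^\sigma}.
\]
\item $\gamma$ is a multiplier of $B^\sigma$ if and only if $m_\sigma(\gamma)<\infty$. It is then a multiplier of $B^r$ for $0<r<\sigma$.
\end{enumerate}
\end{lemma}

\subsection{Domains of class $\cM^\sigma_p$}

\begin{definition}
A \emph{chart} consists of Cartesian coordinates $(x,x_n)$, a ball $Q\subset\R^d$, and $\phi\in C^1(Q)$ such that $\Omega$ coincides with $\{x_n>\phi(x)\}$ near the graph of $\phi$. It is a \emph{$\sigma$-chart} if $\zeta\nabla\phi$ is a multiplier of $B^\sigma$ for every $\zeta\in C_c^\infty(Q)$. The domain is of class $\cM^\sigma_p$ if $\bd$ is covered by $\sigma$-charts.
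\end{definition}

In a chart, functions on $\bd$ are regarded as functions of $x$, and we write $\nu=(-\nabla\phi,1)=-|\nu|N$. The space $B^r(\bd)$ is defined by a finite partition of unity subordinate to $\sigma$-charts. For $r<1$ any charts can be used.

\begin{lemma}\label{Lchart}
Let $\Omega$ be of class $\cM^\sigma_p$ and $0<r<\sigma+1$. Then $B^r(\bd)$ does not depend on the $\sigma$-charts chosen, and the trace maps $W^{r+1/p,p}(\Omega)$ boundedly into $B^r(\bd)$. In a $\sigma$-chart, $|\nu|^{\pm1}$ and $N$ are locally multipliers of $B^\sigma$.
\end{lemma}

Now let $\Omega$ be a Dini domain, and fix a chart and a point of its graph. Translate the point to the origin, set $a=\nabla\phi(0)$, and dilate by a large factor $1/\rho$. Keeping the same names, we have that $\Omega$ coincides with $\{x_n>\phi(x)\}$ in $\{|x|<6,\ |x_n-\phi(x)|<6\}$. We call this a \emph{normalized chart}. Fix $\chi_*\in C_c^\infty(Q_6)$ equal to $1$ on $Q_5$, and set
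\begin{equation}\label{norm}
\gamma=\chi_*(\nabla\phi-a),\qquad\varphi=\chi_*(\phi-a\cdot x),\qquad\epsilon=[\gamma]+[\nabla\varphi].
\end{equation}
By \eqref{dini}, $\epsilon\to0$ as $\rho\to0$. The same holds for $[\,\cdot\,]$ of any polynomial in $\gamma$ without constant term. In a $\sigma$-chart, $m_\sigma(\gamma)<\infty$.

\subsection{Weak solutions and results from the literature}

\begin{definition}
A field $v\in L^p(\Omega)$ is a \emph{weak solution} of \eqref{sys}, \eqref{bcn} if $\curl v=f$ in $\Omega$ and
\[
\int_\Omega v\cdot\nabla\zeta+\int_\Omega g\zeta=\int_\bd h\zeta\qquad\text{for all }\zeta\in C^\infty(\overline\Omega).
\]
It is a weak solution of \eqref{sys}, \eqref{bct} if $\dv v=g$ in $\Omega$ and
\[
\int_\Omega f\cdot\psi-\int_\Omega v\cdot\dd^*\psi=\int_\bd h\cdot\psi\qquad\text{for all $2$-forms }\psi\in C^\infty(\overline\Omega).
\]
\end{definition}

For $s<1$, the integrals containing $f$ and $g$ denote the duality between $W^{s-1,p}(\Omega)$ and $W^{1-s,p'}(\Omega)$, which is valid because $1-s<1/p'$.

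We write $u^*$ for the nontangential maximal function of $u$, and $\tr u$ for its nontangential limit. Different apertures give comparable values of $\|u^*\|_p=\|u^*\|_{L^p(\bd)}$. The following results hold on every bounded $C^1$ domain, for all $1<p<\infty$.

\smallskip\noindent
\textbf{(F1)} \cite{FJR}, \cite[\S7.1]{HMT}. For $z\in L^p(\bd)$ there is a unique harmonic $q$ with $q^*\in L^p$ and $\tr q=z$. If $z\in W^{1,p}(\bd)$, then $\|(\nabla q)^*\|_p\le C\|z\|_{W^{1,p}}$, and the tangential part of $\tr\nabla q$ is $\nabla^\bd z$. For $h\in L^p(\bd)$ of mean zero there is a harmonic $q$ with $N\cdot\tr\nabla q=h$ and $\|(\nabla q)^*\|_p\le C\|h\|_p$. By duality with the exponent $p'$, a harmonic function in $W^{1,p}(\Omega)$ is determined up to a constant by its weak normal derivative.

\smallskip\noindent
\textbf{(F2)} \cite[\S\S4--5]{JK}, \cite{MMS}. Let $0<r<1$. The map $z\mapsto q$ of (F1) is bounded from $B^r(\bd)$ to $W^{r+1/p,p}(\Omega)$. Every harmonic $q\in W^{r+1/p,p}(\Omega)$ satisfies $\|q^*\|_p\le C\|q\|_{W^{r+1/p,p}}$, and $\tr q$ is its Sobolev trace.

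\smallskip\noindent
\textbf{(F3)} \cite[Theorem 1.1]{CM}. There are finite-dimensional spaces $\mathcal H_l$ of $l$-forms in $C^\infty(\overline\Omega)$ such that, for all $r\in\R$, the closed $l$-forms in $W^{r,p}(\Omega)$ make up the direct sum $\dd W^{r+1,p}(\Omega)\oplus\mathcal H_l$. In particular, $\dd$ has closed range.

\begin{lemma}\label{Lred}
If $v\in L^p(\Omega)$ and $\curl v,\dv v\in W^{s-1,p}(\Omega)$, then $v=w+\nabla q$ with $q$ harmonic and
\[
\|w\|_{W^{s,p}}+\|q\|_{W^{1,p}}\le C\big[\|v\|_p+\|\curl v\|_{W^{s-1,p}}+\|\dv v\|_{W^{s-1,p}}\big].
\]
\end{lemma}

\section{A First-Order Elliptic System with Dini Coefficients}\label{sec3}
Let $\VV$ be a finite-dimensional complex Hilbert space, let $L=\sum_{j\le d}L_j\partial_j$ have constant coefficients in $\operatorname{End}\VV$, and let $\sB$ be a linear map defined on $\VV$. We assume the following for $\xi\ne0$.
\begin{enumerate}
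\item[(H1)] The symbol of $L$ is $\lambda_+(\xi)P_+(\xi)+\lambda_-(\xi)P_-(\xi)$. Here $P_\pm$ are complementary projections, smooth and homogeneous of degree $0$, and $\lambda_\pm$ are smooth and homogeneous of degree $1$, with $\pm\operatorname{Re}\lambda_\pm>0$.
\item[(H2)] $\sB$ is injective on the range of $P_+(\xi)$.
\end{enumerate}
Given bounded matrices $\Gamma(x)$ and $\Gamma_0(x)$ on $\R^d$, consider a locally Lipschitz function $U:Q_4\times(0,3)\to\VV$ which has a limit $U(x,0)$ for a.e.\ $x$ and solves
\begin{equation}\label{model}
\partial_tU+LU=\Gamma\partial_tU,\qquad \sB U(\cdot,0)=\Gamma_0U(\cdot,0)+h.
\end{equation}
We assume that, for some number $A$,
\begin{equation}\label{apriori}
\Big\|\sup_{0<t<3}\big(|U|+t|\nabla U|\big)\Big\|_{L^p(Q_4)}+\sup_{Q_4\times(1,3)}\big(|U|+|\nabla U|\big)\le A.
\end{equation}
In this section $\gamma$ denotes the pair $(\Gamma,\Gamma_0)$. Fix $\chi\in C_c^\infty(Q_4)$ equal to $1$ on $Q_3$, and put
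\[
\cV(x)=\one_{Q_1}(x)\Big(|U(x,0)|+\int_0^1|\partial_tU(x,t)|\,dt\Big).
\]

\begin{theorem}\label{T4}
There are $\epsilon_0>0$ and $C$, depending only on $L$, $\sB$, $p$ and $\sigma$, with the following properties whenever $[\gamma]\le\epsilon_0$.
\begin{enumerate}
\item If $\sum_j\|\Delta_j(\chi h)\|_p<\infty$, then
\begin{equation}\label{dom}
\|\cV\|_Y\le C\big(\|\chi h\|_Z+A\big).
\end{equation}
\item If $\chi h\in B^\sigma$ and $m_\sigma(\gamma)<\infty$, then $U(\cdot,0)$ agrees on $Q_{1/2}$ with a function whose $B^\sigma$ norm is at most
\[
C\big(1+m_\sigma(\gamma)\big)\big(\|\chi h\|_{B^\sigma}+A\big).
\]
\end{enumerate}
\end{theorem}

The point is that $\epsilon_0$ does not depend on $m_\sigma(\gamma)$, and that part (1) makes no assumption on $m_\sigma(\gamma)$ at all.

\begin{proof}
\step{1}{Constant coefficients}
Let $W$ be Lipschitz with compact support in $\R^d\times[0,\infty)$. Set $V=\partial_tW$, $G=V+LW$ and $H=\sB W(\cdot,0)$. We claim that
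\begin{equation}\label{cc}
\av{V_j}+2^j\av{W_j}\le CK_j*\big(\av{G_j}+|H_j|+\one_{j=0}\av W\big).
\end{equation}
By (H2), the matrix
\[
R=\big((\sB P_+)^*\sB P_++P_-^*P_-\big)^{-1}(\sB P_+)^*
\]
is smooth and homogeneous of degree $0$, and $R\sB P_+=P_+$. Taking the Fourier transform in $x$ and solving the ordinary differential equation in $t$, we obtain
\begin{multline*}
\widehat W(t)=e^{-t\lambda_+}R\Big(\widehat H+\sB\int_0^\infty e^{\tau\lambda_-}P_-\widehat G(\tau)\,d\tau\Big)\\
+\int_0^te^{-(t-\tau)\lambda_+}P_+\widehat G(\tau)\,d\tau-\int_t^\infty e^{(\tau-t)\lambda_-}P_-\widehat G(\tau)\,d\tau.
\end{multline*}
Let $j\ge1$, and cut the symbols off smoothly to $|\xi|\approx2^j$. After rescaling $\xi$ by $2^j$, they and all their derivatives are bounded by $Ce^{-c2^jt}$ for the term in $H$, and by $Ce^{-c2^j|t-\tau|}$ for the terms in $G$. Their kernels are therefore bounded by these factors times $K_j$:
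\[
|W_j(\cdot,t)|\le CK_j*\Big(e^{-c2^jt}|H_j|+\int_0^\infty e^{-c2^j|t-\tau|}|G_j(\cdot,\tau)|\,d\tau\Big).
\]
Integration in $t$ gives the bound for $2^j\av{W_j}$, which is trivial when $j=0$. The bound for $V_j=G_j-LW_j$ follows from $\av{LW_j}\le C2^jK_j*\av{W_j}$.

\step{2}{Localization}
Let $\theta$ be smooth, equal to $1$ on $[0,1]$, and supported in $[0,2]$. Set $W=\chi(x)\theta(t)U$ and $V=\partial_tW$. Then
\[
V+LW=\Gamma V+F,\qquad F=F'+F''=(I-\Gamma)\chi\theta'U+\theta(L\chi)U.
\]
If $U^\flat$ is $U$ times any smooth cutoff, then \eqref{apriori} gives $\|U^\flat_j(\cdot,t)\|_{L^p}\le CA\min(1,2^{-j}/t)$. Hence
\begin{equation}\label{half}
\|U^\flat_j\|_p\le CA(j+1)2^{-j},
\end{equation}
and the same holds with $1$ in place of $p$. By \eqref{p2}, $\sum_j\|F_j\|_p\le CA$.

For $\eta>0$ the translate $W^\eta=W(\cdot,\cdot+\eta)$ is Lipschitz. It solves the translated equation, and
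\[
\sB W^\eta(\cdot,0)=-\int_0^\infty\Gamma_0V^\eta\,dt+h^\eta,\qquad h^\eta=(\sB-\Gamma_0)W(\cdot,\eta).
\]
By \eqref{apriori}, $\|h^\eta\|_p\le CA$ and $h^\eta\to\chi h$ in $L^p$ as $\eta\to0$. Apply \eqref{cc} to $W^\eta$ and let $\eta\to0$, using monotone convergence in the $t$-integrals. The result is
\begin{equation}\label{key}
\av{V_j}+2^j\av{W_j}\le CK_j*\big(\av{\Delta_j(\gamma V)}+\av{F_j}+|\Delta_j(\chi h)|+\one_{j=0}\av W\big).
\end{equation}

\step{3}{Summability}
Let $\alpha_j=\|V_j\|_p$ and $\alpha_j^\eta=\|V_j^\eta\|_p$. The sequence $\alpha^\eta$ is bounded, since $V^\eta$ is bounded and has compact support. By \eqref{cc} and \eqref{p2},
\[
\alpha^\eta_j\le CA+C(M\alpha^\eta)_j.
\]
Choose $\epsilon_0$ so that $CM$ has norm at most $1/2$ on $\ell^1$ and on $\ell^\infty$. Then $\alpha_j^\eta\le2CA$, and so $\alpha\in\ell^\infty$.

Now \eqref{key} gives $\alpha\le\beta+CM\alpha$ with $\beta\in\ell^1$. Iterating, and using that $(CM)^l\alpha\to0$ in $\ell^\infty$, we obtain $\alpha\le\sum_l(CM)^l\beta$. Thus $\alpha\in\ell^1$, and in particular $\cP V\in L^p$.

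Steps 2 and 3 apply equally to smaller cutoffs $\chi$, $\theta$, provided that $\theta=1$ near $0$. This changes the bounds for $F$, but not $\epsilon_0$.

\step{4}{The pointwise bound}
Convolve \eqref{key} with $K_j$, sum over $j$, and use \eqref{p1}:
\[
\cP V\le CD+C\kappa*\cP V,\qquad D=\cP(\chi h)+\cP F'+\cP F''+K_0*\av W.
\]
For $\epsilon_0$ small, the measure $C\kappa$ has mass at most $1/2$. Since $\cP V\in L^p$, iteration gives
\begin{equation}\label{point}
\cP V\le C\mu*D,\qquad\mu=\sum_{l\ge0}(C\kappa)^{*l},\qquad\mu(\R^d)\le2.
\end{equation}
Away from the origin, $\kappa$ has density at most $C|x|^{-d}$. If a sum of $l$ vectors has length at least $1$, one of them has length at least $1/l$. So on $\{|x|\ge1\}$ the density of $(C\kappa)^{*l}$ is at most $Cl^{d+1}2^{-l}$, and that of $\mu$ is bounded.

We claim that the last three terms of $D$ contribute at most $CA$ to \eqref{point} on $Q_1$. Clearly $K_0*\av W\le CA$. By \eqref{apriori}, $\chi\theta'U$ is Lipschitz in $x$ with constant $CA$, so $\cP(\chi\theta'U)\le CA$, and then $\cP F'\le CA$ by \eqref{p1}. The function $F''$ vanishes for $|x|<3$, and $K_j(x)\le C2^{-j}$ for $|x|\ge1$. Hence
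\[
\cP F''\le C\sum_jK_j*\av{F''}\le CA\quad\text{on }Q_2.
\]
Also $\|\cP F''\|_{L^1}\le CA$ by \eqref{half}. Splitting $\mu$ at $|x|=1$, we find $\mu*\cP F''\le CA$ on $Q_1$, as claimed.

Since $\cV\le2\av V\le C\cP V$, we have shown that
\[
\cV\le C\mu*\cP(\chi h)+CA\one_{Q_1}.
\]
Lemma \ref{Lmaj} now gives \eqref{dom}.

\step{5}{Regularity}
Let $A'=(1+m_\sigma(\gamma))(\|\chi h\|_{B^\sigma}+A)$. By \eqref{dom} and Lemma \ref{Lmaj},
\begin{equation}\label{bV}
\|b_r\cV\|_p\le\|b_\sigma\cV\|_p\le CA'\qquad(0<r\le\sigma).
\end{equation}
Set $r_1=\min(\sigma,1/2)$ and $r_{i+1}=\min(\sigma,r_i+1)$, stopping at the first $I$ with $r_I=\sigma$. Choose cutoffs $\chi_i(x)\theta_i(t)$, $0\le i\le I$, supported in $Q_1\times[0,1)$ and equal to $1$ on $Q_{1/2}\times[0,1/2]$, each being equal to $1$ on the support of the next. Put $W^{(i)}=\chi_i\theta_iU$. By \eqref{half}, $\|W^{(0)}\|_{B^{r_1}}\le CA$.

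Suppose that $\|W^{(i-1)}\|_{B^r}\le CA'$ with $r=r_i$, and let $W,V,F,\alpha$ refer to the $i$th cutoff. Both $\av V$ and $\av{\chi_i\theta_i'U}$ are bounded by $C\cV$. In the formula for $F$ we may replace $U$ by $W^{(i-1)}$. Therefore $\|F\|_{B^r}\le CA'$, by \eqref{p4} and \eqref{bV}. By \eqref{key} and \eqref{p3},
\begin{gather*}
\alpha_j+2^j\|W_j\|_p\le C\beta_j+C(M'\alpha)_j,\\
\beta_j=\|F_j\|_p+\|\Delta_j(\chi_ih)\|_p+\big\||T_j\gamma|\cV\big\|_p+A\one_{j=0}.
\end{gather*}
Again by \eqref{bV}, $\|\beta\|_{\ell^p_r}\le CA'$. Choose $\epsilon_0$ so that $CM'$ has norm at most $1/2$ on $\ell^1$ and on each $\ell^p_{r_i}$. Since $\alpha\in\ell^1$ by Step 3, iteration gives $\alpha\le C\sum_l(CM')^l\beta$. Hence
\[
\|V\|_{B^r}+\|W\|_{B^{r+1}}\le CA',
\]
and the induction continues. At $i=I$, the function $W(\cdot,0)=-\int_0^\infty V\,dt$ has the properties stated in (2).
\end{proof}

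\section{Harmonic Fields and the Proof of Theorem \ref{T3}}\label{sec4}
A \emph{harmonic field} is a field $u$ with $\curl u=0$ and $\dv u=0$ in $\Omega$, such that $u^*\in L^p$ and $\tr u$ exists a.e.

\subsection{Reduction to the model system}\label{ssred}
Let $\VV$ be the complexified exterior algebra of $\R^n$, and let $c(\xi)y=\xi\wedge y-\xi\ip y$. Then $c(\xi)c(\xi')+c(\xi')c(\xi)=-2\xi\cdot\xi'$, and a harmonic field satisfies $\sum_{j\le n}c(e_j)\partial_ju=0$.

In a normalized chart put $U(x,t)=u(x,t+\phi(x))$. Identify $\R^d$ with $\R^d\times\{0\}$ and set $\nu_0=(-a,1)$, so that $\nu=\nu_0-\gamma$ on $Q_5$, with $\gamma$ as in \eqref{norm}. The chain rule gives $c(\nu)\partial_tU+\sum_{j\le d}c(e_j)\partial_jU=0$. Thus $U$ solves \eqref{model} with
\[
L_j=c(\nu_0)^{-1}c(e_j),\qquad\Gamma=c(\nu_0)^{-1}c(\gamma),
\]
and with either of the choices
\[
(\sB,\Gamma_0,h)=(\nu_0\ip,\ \gamma\ip,\ \nu\cdot\tr u)\qquad\text{or}\qquad(\nu_0\wedge,\ \gamma\wedge,\ \nu\wedge\tr u).
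\]
Interior estimates for harmonic functions give \eqref{apriori} with $A=C\|u^*\|_p$. Here the norm is taken in the dilated variables, and $C$ does not depend on $\rho$.

To check (H1), write $0\ne\xi\in\R^d$ as $\xi=\xi^\perp+\varsigma\nu_0$ with $\xi^\perp\cdot\nu_0=0$. Note that $\xi^\perp\ne0$. The symbol of $L$ is $i\varsigma+J$, where $J=ic(\nu_0)^{-1}c(\xi^\perp)$ satisfies $J^2=|\xi^\perp|^2/|\nu_0|^2$. So (H1) holds with $\lambda_\pm=i\varsigma\pm|\xi^\perp|/|\nu_0|$.

To check (H2), observe that the kernels of $\nu_0\ip$ and $\nu_0\wedge$ meet only in $0$. Each is preserved by $c(\xi^\perp)$, and they are interchanged by $c(\nu_0)$, hence by $J$. Neither can therefore contain an eigenvector of $J$.

\begin{proposition}\label{Pbd}
Let $\Omega$ be a Dini domain of class $\cM^\sigma_p$, let $u$ be a harmonic field, and let $h$ be $N\cdot\tr u$ or $N\wedge\tr u$. If $h\in B^\sigma(\bd)$, then
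\[
\|\tr u\|_{B^\sigma(\bd)}\le C\big(\|h\|_{B^\sigma(\bd)}+\|u^*\|_p\big).
\]
\end{proposition}

\begin{proof}
At each boundary point, normalize a $\sigma$-chart with $\rho$ so small that Theorem \ref{T4}(2) applies. The boundary datum in \eqref{model} is $-|\nu|h$, which is locally in $B^\sigma$ by Lemma \ref{Lchart}. Finitely many of the sets $Q_{1/2}$ cover $\bd$.
\end{proof}

\begin{proposition}\label{Pint}
Let $\Omega$ be a Dini domain of class $\cM^\sigma_p$ and $0<r<\sigma+1$. If $q$ is harmonic, $q^*\in L^p$ and $z=\tr q\in B^r(\bd)$, then
\[
\|q\|_{W^{r+1/p,p}(\Omega)}\le C\|z\|_{B^r(\bd)}.
\]
\end{proposition}

\begin{proof}
For $r<1$ this is (F1) and (F2). Let $r>1$ be a noninteger, and assume the result for $r-1$. Since $z\in W^{1,p}(\bd)$, (F1) shows that $u=\nabla q$ is a harmonic field, and in a chart
\begin{equation}\label{tang}
\nu\wedge\tr u=\nu\wedge\nabla_xz.
\end{equation}
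As $r-1<\sigma$, it follows that $N\wedge\tr u\in B^{r-1}(\bd)$. Proposition \ref{Pbd}, with $r-1$ in place of $\sigma$, gives $\tr u\in B^{r-1}(\bd)$. The induction hypothesis, applied to the components of $u$, gives $u\in W^{r-1+1/p,p}(\Omega)$. Each step comes with the corresponding estimate. Integer values of $r$ follow by real interpolation of the linear map $z\mapsto q$, localized to each chart.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Apply Lemma \ref{Lred} with $s+1$ in place of $s$. By Lemma \ref{Lchart}, the boundary terms formed with $w$ are bounded by $C\|w\|_{W^{s+1,p}}$. We may therefore assume that $\curl u=0$ and $\dv u=0$. By (F2), each $\partial_ju$ is a harmonic field, and
\begin{equation}\label{low}
\|(\nabla u)^*\|_p\le C\|u\|_{W^{s'+1,p}}\quad\text{for some }s'<s.
\end{equation}

In a normalized $\sigma$-chart let $U^j(x,t)=(\partial_ju)(x,t+\phi(x))$. The vector $(U^1,\dots,U^n)\in\VV^n$ solves the direct sum of $n$ copies of the system in Section \ref{ssred}. At $t=0$ it satisfies
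\[
\nu\ip(U^j+\partial_j\phi\,U^n)=h^j\quad(j\le d),\qquad\sum_{j\le n}c(e_j)U^j=0,
\]
where $h^j=-|\nu|\,N\cdot(\nabla^\bd_j+\partial_j\phi\,\nabla^\bd_n)u$. Let $\sB$ be this boundary operator with $\nabla\phi$ replaced by $a$. The remainder $\Gamma_0$ is a polynomial in $\gamma$ without constant term. It is thus a multiplier of $B^\sigma$, and $[\Gamma_0]$ is small when $\rho$ is small.

Suppose that $y^1,\dots,y^n$ lie in the range of $P_+$ and $\sB y=0$. By (H2) for a single copy, $y^j=-a_jy^n$ for $j\le d$. The last condition then reads $c(\nu_0)y^n=0$, so $y=0$. Hence (H2) holds for the enlarged system.

Theorem \ref{T4}(2) and Proposition \ref{Pint} now give
\[
\|\nabla u\|_{W^{s,p}}\le C\|\tr\nabla u\|_{B^\sigma}\le C\sum_k\|N\cdot\nabla^\bd_ku\|_{B^\sigma}+C\|(\nabla u)^*\|_p.
\]
By \eqref{low} and interpolation, the last term is at most $\frac12\|u\|_{W^{s+1,p}}+C\|u\|_p$. This proves \eqref{est2}. The second inequality is proved in the same way, with $\nu\wedge$ in place of $\nu\ip$. \qed

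\section{Proof of Theorem \ref{T1}}\label{sec5}

\subsection{Regularity}
Let $v$ be a weak solution, and write $v=w+\nabla q$ as in Lemma \ref{Lred}. Let $\tilde h$ be $h-N\cdot w$ or $h-N\wedge w$, according to the boundary condition. By Lemma \ref{Lchart}, $\|\tilde h\|_{B^\sigma(\bd)}$ is bounded by the right-hand side of \eqref{est}. By Green's formula, $u=\nabla q$ is a weak solution with data $(0,0,\tilde h)$.

In the case of \eqref{bcn}, $q$ has weak normal derivative $\tilde h$. Up to a constant, it is therefore the Neumann solution of (F1).

In the case of \eqref{bct}, we have $\int_\Omega\nabla q\cdot\dd^*\psi=\int_\bd q\,N\cdot\dd^*\psi$. Testing with $\psi=\zeta\,e_i\wedge e_j$ shows that the weak tangential derivatives $(N_i\partial_j-N_j\partial_i)q$ are the components of $\tilde h$. So the trace of $q$ lies in $W^{1,p}(\bd)$, and (F1) and (F2) apply.

In both cases $u$ is a harmonic field with boundary datum $\tilde h$, and
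\[
\|u^*\|_p\le C\big(\|\tilde h\|_p+\|q\|_{W^{1,p}}\big).
\]
Proposition \ref{Pbd} gives $\tr u\in B^\sigma(\bd)$, and Proposition \ref{Pint} gives $u\in W^{s,p}(\Omega)$ together with \eqref{est}.

Since $W^{s,p}(\Omega)$ embeds compactly in $L^p(\Omega)$, the solutions with zero data form a finite-dimensional space. If the last assertion of the theorem were false, there would be solutions of least $L^p$ norm, with norm one, whose data tend to zero. By \eqref{est}, a subsequence would converge in $L^p$ to a solution with zero data. Subtracting this limit would contradict minimality.

\subsection{Existence}
The conditions on the data are necessary by the definition of a weak solution.

For (1), let $f=\curl v_0$ with $v_0\in L^p$. As in the proof of Lemma \ref{Lred}, there is $w\in W^{s,p}(\Omega)$ with $\curl w=f$ and $\dv w=g$. Then $h-N\cdot w$ has mean zero, and $v=w+\nabla q$ is a solution if $q$ is the corresponding Neumann solution of (F1).

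For (2), consider the bounded functional
\[
\ell(\psi)=\int_\Omega f\cdot\psi-\int_\bd h\cdot\psi
\]
on $2$-forms in $W^{1,p'}(\Omega)$. By (F3) and the Hodge star, $\dd^*:W^{1,p'}\to L^{p'}$ has closed range, and smooth forms are dense in its kernel. By \eqref{compat}, $\ell$ vanishes on this kernel. The closed range theorem gives $v_0\in L^p$ with $\ell(\psi)=\int_\Omega v_0\cdot\dd^*\psi$ for all $\psi$.

Using a Newtonian potential and (F2) with $r=1-1/p$, we find $q\in W_0^{1,p}(\Omega)$ with $\Delta q=g-\dv v_0\in W^{-1,p}(\Omega)$. Since $\int_\Omega\nabla q\cdot\dd^*\psi=0$, the field $v_0+\nabla q$ is a weak solution.

\subsection{Uniqueness}
Let $v$ be a solution with zero data. In case (1), if $\Omega$ is simply connected, then $v=\nabla q$ with $q\in W^{1,p}$ harmonic and with zero normal derivative. So $v=0$ by (F1).

In case (2), the extension of $v$ by zero is curl-free in $\R^n$. It thus equals $\nabla q$ with $q$ locally constant outside $\overline\Omega$. If $\bd$ is connected, the trace of $q$ is constant, and $v=0$ by (F1) and (F2). \qed

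\section{Proof of Theorem \ref{T2}}\label{sec6}
Theorem \ref{T1} shows that (a) implies (b) and (c). Taking $v=\nabla q$ shows that (c) implies (d). We assume (b) or (d), and prove that every chart is a $\sigma$-chart.

\step{1}{A solution operator}
In case (b), fix a smooth field $w_*$ with $\int_\bd N\cdot w_*=1$. For a field $w$ on $\R^n$, put $\tilde w=w-w_*\int_\bd N\cdot w$. Let $\cS w=\nabla q$, where $q$ is the Neumann solution with datum $-N\cdot\tilde w$. Then $v=\tilde w+\cS w$ satisfies $N\cdot v=0$. By (b) and the closed graph theorem, $\cS:W^{s,p}(\R^n)\to W^{s,p}(\Omega)$ is bounded.

In case (d), for a function $\Psi$ on $\R^n$, let $\cS\Psi=\nabla q$, where $q$ is the Dirichlet solution with datum $-\Psi$. Then $v=\nabla\Psi+\cS\Psi$ satisfies $N\wedge v=0$, and $\cS:W^{s+1,p}(\R^n)\to W^{s,p}(\Omega)$ is bounded.

These mapping properties persist when $s$ is replaced by any noninteger in $(1/p,s)$. Indeed, functions in $B^{1/p}_{p,1}(\R^n)$ have traces in $L^p(\bd)$. By (F1), the norm of $w$ in $B^{1/p}_{p,1}$, or of $\Psi$ in $B^{1+1/p}_{p,1}$, therefore controls $\|u^*\|_p$, where $u$ is $\cS w$ or $\cS\Psi$. Since $u$ is harmonic,
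\[
\|u\|_{L^p(\dist(\cdot,\bd)<2t)}+t\|\nabla u\|_{L^p(\dist(\cdot,\bd)>t)}\le Ct^{1/p}\|u^*\|_p.
\]
Cutting off at distance $t$ shows that $u\in(L^p,W^{1,p})_{1/p,\infty}=B^{1/p}_{p,\infty}(\Omega)$. The claim follows by real interpolation.

We may thus raise $\sigma$ in finitely many steps of length less than one, starting below $1$. So we assume that either $\sigma<1$, or every chart is an $r$-chart for some positive $r>\sigma-1$. In both cases the trace maps $W^{s,p}(\Omega)$ locally into $B^\sigma$ in every chart, by Lemma \ref{Lchart} if $\sigma\ge1$. Also, Lemma \ref{Lmult}(1) applies to the function $\gamma$ of \eqref{norm}.

Fix a chart and a point of its graph, choose $w_*$ to vanish near this point, and normalize the chart. From now on, norms are taken in the dilated variables. Constants written $C$ are independent of $\rho$, while those written $C_\rho$ may depend on it.

\step{2}{Test functions}
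Let $z\in B^\sigma(\R^d)$ be real-valued, with compact Fourier support and $\|z\|_{B^\sigma}\le1$. Take $\eta\in C_c^\infty(-2,2)$ with $\eta(y)=y$ on $[-1,1]$, and $\zeta\in C_c^\infty(Q_2)$ with $\zeta=1$ on $Q_1$. With $y=x_n-a\cdot x$ and $\varphi$ as in \eqref{norm}, define the finite sum
\[
\Psi=\zeta(x)\sum_{k\ge0}\psi^k,\qquad\psi^k=2^{-k}\eta\big(2^k(y-S_k\varphi(x))\big)\,z_k(x).
\]
In this step $\omega_j$ refers to $\nabla\varphi$, and $\omega_j=\omega_0$ for $j<0$. Bernstein's inequality gives
\begin{equation}\label{bern}
\|\varphi-S_k\varphi\|_\infty\le C2^{-k}\omega_{k+1}\le2^{-k}
\end{equation}
when $\rho$ is small. On the boundary $y=\varphi$ over $Q_5$, and therefore
\[
\tr\partial_n\Psi=\zeta z,\qquad\tr\Psi=\zeta\psi_0,\qquad\psi_0=\sum_k(\varphi-S_k\varphi)z_k.
\]
We claim that
\begin{equation}\label{test}
\|\Psi\|_{W^{s+1,p}(\R^n)}\le C,\qquad\|\nabla(\zeta\psi_0)\|_Z\le C\epsilon.
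\end{equation}

For every integer $l\ge0$,
\[
|\nabla^l\psi^k|\le C_l2^{k(l-1)}\one_{\{|y-\varphi|\le3\cdot2^{-k}\}}K_k*|z_k|.
\]
Put $c_k=2^{k\sigma}\|z_k\|_p$. Then $\|\psi^k\|_{W^{l,p}}\le C_l2^{k(l-s-1)}c_k$, and real interpolation bounds $\Psi$ in $B^{s+1}_{p,p}$. If $s$ is an integer, we note in addition that the $L^p$ norm of $\nabla^{s+1}\sum_k\psi^k$ on the layer $|y-\varphi|\approx2^{-j}$ is at most $C\sum_{k\le j+2}2^{(k-j)/p}c_k$. This sequence is bounded in $\ell^p$, and the first inequality in \eqref{test} follows.

For $j\ge k+4$, the Fourier supports show that
\[
\Delta_j[(\varphi-S_k\varphi)z_k]=\Delta_j[(\varphi-S_{j-3}\varphi)z_k].
\]
Use \eqref{bern} with the index $j-3$ in this case, and with the index $k$ when $j\le k+3$. We obtain
\[
|\Delta_j\psi_0|+|\Delta_j\nabla\psi_0|\le C\omega_{j-2}K_j*\sum_k|z_k|\le C\omega_{j-2}K_j*\cP z.
\]
By Lemma \ref{Lmaj}, $\|\psi_0\|_Z+\|\nabla\psi_0\|_Z\le C\epsilon$. The second inequality in \eqref{test} follows from \eqref{p1}.

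\step{3}{The correction is pointwise small}
In case (b), take $w=(e_i+a_ie_n)\,\partial_n\Psi$ for each $i\le d$, and let $u=\cS w$. In the chart,
\[
h:=\nu\cdot\tr u=\gamma_i\zeta z,
\]
where $\gamma_i$ is the $i$th component of $\gamma$. In case (d), let $u=\cS\Psi$. By \eqref{tang},
\[
h:=\nu\wedge\tr u=-\nu\wedge\nabla(\zeta\psi_0).
\]
In both cases $h$ is Dini continuous and supported in $Q_2$, so $\sum_j\|h_j\|_p<\infty$. By \eqref{p1} and \eqref{test}, $\|h\|_Z\le C\epsilon$.

Next, $\|u^*\|_p\le C\|h\|_p$. In the original variables this is (F1), combined in case (d) with Poincar\'e's inequality for the compactly supported function $\zeta\psi_0$. The inequality is invariant under dilation, so $C$ does not depend on $\rho$. Theorem \ref{T4}(1) now yields
\begin{equation}\label{small}
\|\one_{Q_1}\tr u\|_Y\le C\epsilon.
\end{equation}

\step{4}{Conclusion}
Write $\tr v=(v',v_n)$, and similarly for $u$. By Step 1 and \eqref{test}, $\|\zeta\tr v\|_{B^\sigma}\le C_\rho$.

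In case (b), the boundary condition is $\gamma\cdot v'=v_n-a\cdot v'$, and $v'=ze_i+u'$ on $Q_1$. In case (d), it is $\gamma v_n=-v'-av_n$, and $v_n=z+u_n$ on $Q_1$. Thus $\gamma\cdot\zeta v'$, respectively $\gamma\zeta v_n$, has $B^\sigma$ norm at most $C_\rho$. By Lemma \ref{Lmult}(1),
\[
\sum_j2^{j\sigma p}\big\|(T_j\gamma)\cdot(ze_i+u')\big\|_{L^p(Q_1)}^p\le C_\rho,
\]
respectively
\[
\sum_j2^{j\sigma p}\big\|(T_j\gamma)(z+u_n)\big\|_{L^p(Q_1)}^p\le C_\rho.
\]
For an integer $l$, set
\[
b^{(l)}=\one_{Q_1}\Big(\sum_{j\le l}2^{j\sigma p}|T_j\gamma|^p\Big)^{1/p},\qquad m^{(l)}=\sup_{\|z\|_{B^\sigma}\le1}\|b^{(l)}z\|_p.
\]
Since $b^{(l)}$ is bounded, $m^{(l)}$ is finite, and the supremum may be restricted to the functions $z$ of Step 2. By \eqref{small} and the definition of $Y$, $\|b^{(l)}\tr u\|_p\le C\epsilon\,m^{(l)}$. The triangle inequality, summed over $i$ in case (b), then gives
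\[
m^{(l)}\le C_\rho+C\epsilon\,m^{(l)}.
\]
Fix $\rho$ so that $C\epsilon\le1/2$, and let $l\to\infty$. We conclude that $\|\one_{Q_1}b_\sigma z\|_p\le2C_\rho\|z\|_{B^\sigma}$ for all $z$. By \eqref{p4}, $\zeta_1\gamma$ is a multiplier of $B^\sigma$ for every $\zeta_1\in C_c^\infty(Q_1)$. The point was arbitrary, so a partition of unity shows that the chart is a $\sigma$-chart. \qed

\appendix
\section{Proofs of the lemmas in Section \ref{sec2} and of Example \ref{ex}}\label{app}

\begin{proof}[Proof of Lemma \ref{Lmaj}]
A Fourier multiplier whose symbol is a fixed test function of $2^{-j}\xi$ has kernel bounded by $CK_j$. This gives the pointwise inequalities. Since $\widehat{K_k}(\xi)=e^{-2^{-k}|\xi|}$,
\[
\|\Delta_j(K_k*\av{V_k})\|_p\le C\min\big(1,2^{(k-j)(\sigma+1)}\big)\|V_k\|_p.
\]
As $\sigma>0$, Young's inequality for sequences gives $\|\cP V\|_{B^\sigma}\le C\|V\|_{B^\sigma}$. The remaining assertions follow from the definition of $Y$ and the translation invariance of $B^\sigma$.
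\end{proof}

\begin{proof}[Proof of Lemma \ref{Lprod}]
By the Fourier supports, $\Delta_j(\gamma S_{j-3}V)=\Delta_j((T_j\gamma)S_{j-3}V)$, and $\Delta_j(\gamma V_k)=\Delta_j((T_k\gamma)V_k)$ for $k\ge j+3$. Arguing at fixed $t$ and then integrating, we find
\[
\av{\Delta_j(\gamma V)}\le CK_j*\Big(|T_j\gamma|\av{S_{j-3}V}+\omega_0\sum_{|k-j|\le2}\av{V_k}+\sum_{k\ge j+3}\omega_k\av{V_k}\Big).
\]
Taking $L^p$ norms gives \eqref{p2}. The first and third terms in parentheses add up to at most $\omega_j\sum_k\av{V_k}\le C\omega_j\cP V$, and $K_j\le CK_k$ for $|j-k|\le2$. Convolving with $K_j$ and summing gives the first inequality in \eqref{p1}. The second follows because $\kappa$ has mass at most $2[\gamma]$.

Using instead $\av{S_{j-3}V}\le\av V+\sum_{k\ge j-2}\av{V_k}$, we get \eqref{p3}. The row and column sums of $M$, and the column sums of $M'$, are at most $C[\gamma]$. Finally, $2^{jr}M'_{jk}2^{-kr}\le2\omega_02^{(j-k)r}\one_{k\ge j-2}$, so $M'$ has norm at most $C\omega_0$ on $\ell^p_r$. This also proves \eqref{p4}.
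\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmult}]
(1) If $\sigma<1$, put $r=0$ and $m_0=\omega_0$. For $l=j-3\ge0$,
\[
(T_j\gamma)z=(I-S_l)(\gamma z)+\sum_k\mathcal C_l(z_k),\qquad\mathcal C_l(z)=S_l(\gamma z)-(S_l\gamma)z.
\]
The first term contributes at most $C\|\gamma z\|_{B^\sigma}$, as do the indices $j\le2$. For $k\ge l-2$ we use $\|\mathcal C_l(z_k)\|_p\le C\|\gamma\|_\infty\|z_k\|_p$. For $k\le l-3$, the Fourier supports allow us to replace $\gamma$ by $T_l\gamma$ in $\mathcal C_l(z_k)$. If $\mathsf k_l$ is the kernel of $S_l$, then
\begin{align*}
\|\mathcal C_l(z_k)\|_p&\le\int|\mathsf k_l(y)|\,\big\|(T_l\gamma)(z_k-z_k(\cdot+y))\big\|_p\,dy\\
&\le Cm_r2^{(k-l)(r+1)}\|z_k\|_p.
\end{align*}
Here we used $\|(T_l\gamma)w\|_p\le2^{-lr}m_r\|w\|_{B^r}$ (with the $L^p$ norm of $w$ when $r=0$) and $\|z_k-z_k(\cdot+y)\|_p\le C2^k|y|\|z_k\|_p$. Since $0<\sigma<r+1$, Young's inequality completes the proof.

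(2) If $m_\sigma(\gamma)<\infty$, then $\gamma$ is a multiplier by \eqref{p4}. A multiplier of $B^\sigma$ is a multiplier of $B^r$, $0<r<\sigma$, by real interpolation with $L^p$. Applying (1) to each entry of $\gamma$, along a finite sequence of exponents that starts below $1$ and has gaps less than $1$, we obtain $m_\sigma(\gamma)<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lchart}]
The first two assertions are classical for $r<1$. Let $\Theta$ be the transition map from a $\sigma$-chart to another chart. Its Jacobian matrix is an affine function of $\nabla\phi$, and for smooth $z$ and $w$,
\[
\nabla(z\circ\Theta)=(\nabla\Theta)^T(\nabla z)\circ\Theta,\qquad\nabla_x\tr w=\tr\nabla_xw+\nabla\phi\,\tr\partial_nw.
\]
If $1<r<\sigma+1$, then $\nabla\phi$ is locally a multiplier of $B^{r-1}$. These identities therefore carry both assertions from $r-1$ to $r$. This covers noninteger $r$, and real interpolation covers integer $r$.

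For the last assertion, let $\gamma$ be $\nabla\phi-\nabla\phi(x_0)$, cut off near $x_0$ so that $\omega_0\le C\|\gamma\|_\infty$ is small. Iterating \eqref{p4}, we see that a monomial of degree $k$ in the entries of $\gamma$ has multiplier norm at most
\[
(C\omega_0)^k+Ck(C\omega_0)^{k-1}m_\sigma(\gamma).
\]
So the Taylor series of $|\nu|^{\pm1}$ in $\gamma$ converge in the multiplier norm, and $N=-\nu/|\nu|$ is a multiplier near $x_0$ as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lred}]
By (F3), $\curl v=\curl w_1+\varpi_2$ with $w_1\in W^{s,p}$ and $\varpi_2\in\mathcal H_2$. Since $\varpi_2=\curl(v-w_1)$, and the sum in (F3) is direct for $r=-1$, we have $\varpi_2=0$. Again by (F3), $v-w_1=\nabla q_1+\varpi_1$ with $q_1\in W^{1,p}$ and $\varpi_1\in\mathcal H_1$. By the open mapping theorem these terms can be chosen with the required bounds.

Let $q_2\in W^{s+1,p}(\Omega)$ be the Newtonian potential of a compactly supported extension of $\dv v-\dv(w_1+\varpi_1)$, so that $\Delta q_2$ equals this function in $\Omega$. Take $w=w_1+\varpi_1+\nabla q_2$ and $q=q_1-q_2$.
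\end{proof}

\begin{proof}[Proof of the claims in Example \ref{ex}]
Let $\gamma$ be $\nabla\phi$, cut off near $0$. There
\[
\gamma=-a_0|x|^{\beta-3}x\cos(1/|x|)+O(|x|^{\beta-1}),\qquad|\nabla\gamma|\le C|x|^{\beta-4},
\]
so $\gamma$ is H\"older continuous. If $\beta\ge2+\sigma$, splitting the integral at $|x-y|=|x|^2$ and $|x-y|=|x|$ gives
\[
\int\frac{|\gamma(x)-\gamma(y)|^p}{|x-y|^{d+\sigma p}}\,dy\le C\big(1+|x|^{-\sigma p}\big).
\]
Since $\sigma p<d$, Hardy's inequality $\||x|^{-\sigma}z\|_p\le C\|z\|_{B^\sigma}$ holds. The double-integral form of the $B^\sigma$ norm then shows that $\gamma$ is a multiplier.

Conversely, let $z^{(r)}=z(\cdot/r)$, where $z$ is a nonzero bump function supported in $1<|x|<2$. Then $\|z^{(r)}\|_{B^\sigma}\le Cr^{d/p-\sigma}$. A translation by a vector $y$ with $|y|=r^2$ changes the phase $1/|x|$ by an amount of order one on a fixed proportion of the support. For small $r$, therefore,
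\[
\|\gamma z^{(r)}\|_{B^\sigma}\ge c|y|^{-\sigma}\big\|(\gamma z^{(r)})(\cdot+y)-\gamma z^{(r)}\big\|_p\ge ca_0r^{\beta-2-2\sigma+d/p}.
\]
The multiplier norm is thus at least $ca_0r^{\beta-2-\sigma}$ for all small $r$. This proves the lower bound when $\beta=2+\sigma$. When $\beta<2+\sigma$, the chart is not a $\sigma$-chart, and by the last sentence of Theorem \ref{T2}, $\Omega$ is not of class $\cM^\sigma_p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964), 35--92.
\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{On the Cauchy problem for gravity water waves}, Invent. Math. 198 (2014), 71--163.
\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault, \emph{Vector potentials in three-dimensional non-smooth domains}, Math. Methods Appl. Sci. 21 (1998), 823--864.
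\bibitem{AS} C. Amrouche and N. Seloula, \emph{$L^p$-theory for vector potentials and Sobolev's inequalities for vector fields}, Math. Models Methods Appl. Sci. 23 (2013), 37--92.
\bibitem{AAM} P. Auscher, A. Axelsson and A. McIntosh, \emph{Solvability of elliptic systems with square integrable boundary data}, Ark. Mat. 48 (2010), 253--287.
\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.
\bibitem{BG} D. Breit and A. Gaudin, \emph{Optimal regularity results for the Stokes--Dirichlet problem}, arXiv:2511.19091.
\bibitem{BS} D. Breit and S. Schwarzacher, \emph{The Stokes problem with Navier boundary conditions in irregular domains}, arXiv:2502.06433.
\bibitem{CS} C. H. A. Cheng and S. Shkoller, \emph{Solvability and regularity for an elliptic system prescribing the curl, divergence, and partial trace of a vector field on Sobolev-class domains}, J. Math. Fluid Mech. 19 (2017), 375--422; arXiv:1408.2469.
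\bibitem{CiM} A. Cianchi and V. Maz'ya, \emph{Optimal second-order regularity for the $p$-Laplace system}, arXiv:1810.08144.
\bibitem{Co} M. Costabel, \emph{On the limit Sobolev regularity for Dirichlet and Neumann problems on Lipschitz domains}, arXiv:1711.07179.
\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.
\bibitem{FJR} E. Fabes, M. Jodeit and N. Rivi\`ere, \emph{Potential techniques for boundary value problems on $C^1$-domains}, Acta Math. 141 (1978), 165--186.
\bibitem{Fi} N. Filonov, \emph{Principal singularities of the magnetic field component in resonators with a boundary of a given class of smoothness}, Algebra i Analiz 9 (1997), 241--255.
\bibitem{HMT} S. Hofmann, M. Mitrea and M. Taylor, \emph{Singular integrals and elliptic boundary problems on regular Semmes--Kenig--Toro domains}, Int. Math. Res. Not. (2010), 2567--2865.
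\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}, arXiv:2309.05625.
\bibitem{JK} D. Jerison and C. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. 130 (1995), 161--219.
\bibitem{Ma} V. Maz'ya, \emph{The coercivity of the Dirichlet problem in a domain with irregular boundary}, Izv. Vyssh. Uchebn. Zaved. Mat. (1973), no. 4, 64--76.
\bibitem{MMS} V. Maz'ya, M. Mitrea and T. Shaposhnikova, \emph{The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients}, J. Anal. Math. 110 (2010), 167--239.
\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Grundlehren Math. Wiss. 337, Springer, 2009.
\bibitem{SZ} J. Shatah and C. Zeng, \emph{Geometry and a priori estimates for free boundary problems of the Euler equation}, Comm. Pure Appl. Math. 61 (2008), 698--744.
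\end{thebibliography}

\end{document}
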